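\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Classification of algebras of generalized power sums]{Rigidity and classification of Cohen-Macaulay algebras of generalized power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an array $(a_{ij})$, $i\ge 1$, $1\le j\le N$, of nonzero complex numbers, and let $A\subset\C[x_1,\dots,x_N]$ be the algebra generated by the generalized power sums
$$
Q_i=\sum_{j=1}^N a_{ij}x_j^i,\qquad i\ge1.
$$
Etingof and Rains \cite{ER} asked for which arrays $A$ is Cohen-Macaulay (CM). They settled the case $N=2$ when the first three rows are generic. For larger $N$ they proved that two families are CM for Weil generic $q,t$. Writing $p_i$ for the ordinary power sums, these are
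\begin{align}
Q_i&=(1-q^i)\,p_i(y_1,\dots,y_r)+(1-t^i)\,p_i(z_1,\dots,z_s),\label{two}\\
Q_i&=(1-q^it^i)\,x^i+(1-q^i)\,p_i(y_1,\dots,y_r)+(1-t^i)\,p_i(z_1,\dots,z_s).\label{three}
\end{align}
The first family comes from the deformed Macdonald-Ruijsenaars system \cite{SV2}. For $N\ge3$, necessary conditions were obtained in \cite{BCES}, but only for arrays whose entries do not depend on $i$.

We answer the question for all $N$, apart from two explicit degenerations. The infinitely many parameters $a_{ij}$ collapse to two: if $A$ is CM, then, up to rescaling, the $Q_i$ are the ordinary power sums, or \eqref{two}, or \eqref{three}, or a classical limit of these. We find the exact set of admissible $q,t$, and show that $A$ is CM if and only if it is defined by quasi-invariance conditions on hyperplanes. This makes precise the principle put forward in \cite{ER}.

No symmetry or genericity is assumed. We exclude only the arrays in which two columns become proportional after finitely many rows without being proportional, or are related through roots of unity. Some such exclusion is necessary (Section 7), and we do not classify these arrays.

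In Section 2 we state the main result, Theorem \ref{main}, and describe $\operatorname{Spec}A$ in codimension one for an arbitrary nondegenerate array. We then give a method for passing from an array to its subarrays. It extends the formal neighborhoods method of \cite{EGL,BCES} to points with many branches.

In Section 3 we apply this to type $(1,1)$, and deduce that the columns are either $1-q_j^i$ or $(1-q_j^i)^{-1}$.

In Section 4 we treat type $(r,s)$. The generic results of \cite{BCES,ER} rest on the representation theory of Cherednik algebras. To reach all parameters we use a Koszul complex instead, working in the dual language of currents \cite{FS,KMSV}.

In Section 5 we use type $(1,1,1)$ to show that there are at most three distinct columns. In Section 6 we treat type $(k,r,s)$ and finish the proof.

In Section 7 we give examples of degenerate CM arrays, including a new infinite series related to Uglov's limit of Macdonald polynomials.

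\section{The classification}

\subsection{The result}
We view the columns $\ba_j=(a_{ij})_{i\ge1}$ as elements of the ring of sequences, and put $[c]=(c^i)_{i\ge1}$ for $c\in\C$. Rescaling $x_j$ multiplies $\ba_j$ by some $[c]$, and rescaling $Q_i$ multiplies a row by a constant. Two columns are {\it proportional} if $\ba=\lambda[c]\bb$ with $\lambda,c\in\C^\times$, and {\it equivalent} if this holds with $\lambda=1$. We always rescale so that equivalent columns are equal. The {\it type} of the array is the list of multiplicities of its columns.

The array is {\it degenerate} if it has non-proportional columns $(a_i)$, $(b_i)$ such that, for some constants $\lambda,c$, one of the following holds:
\begin{itemize}
\item[(D1)] $a_i=\lambda c^ib_i$ for all large $i$;
\item[(D2)] $(1-\zeta^i)a_i=c^i(1-\xi^i)b_i$ for all $i$, where $\zeta,\xi\ne1$ are roots of unity.
\end{itemize}

A {\it weight} is either a complex number which is not a root of unity (zero is allowed), or an expression $1+\epsilon\lambda$ with $\lambda\in\C^\times$ and $\epsilon^2=0$. Weights of the second kind are {\it classical}, and we never mix the two kinds. The column of weight $q$ is $1-[q]$. For $q=1+\epsilon\lambda$ we have $1-q^i=-i\epsilon\lambda$, and we take the column to be the constant sequence $\lambda$. In formulas involving classical weights we put $\epsilon=0$, except in differences that vanish at $\epsilon=0$, where we take the coefficient of $\epsilon$. Thus for $q=1+\epsilon\lambda$, $t=1+\epsilon\mu$, the equation $q^m=t^n$ means $m\lambda=n\mu$.

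Let $A'$ be the intersection of the localizations of $A$ at its primes of height one. The equality $A=A'$ is Serre's condition $(S_2)$. We will see in Proposition \ref{hull} that $A'$ is defined by quasi-invariance conditions on hyperplanes.

\begin{theorem}\label{main}
Suppose that the array is nondegenerate and $A$ is finitely generated. The following are equivalent.

(a) $A$ is CM.

(b) $A=A'$.

(c) Either all columns are equivalent, or after rescaling the array is one of the following:
\begin{enumerate}
\item the array \eqref{two}, with weights $q,t$ such that $q^m\ne t^n$ and $q^mt^n\ne1$ for $1\le m\le r$, $1\le n\le s$;
\item the array \eqref{two}, with a weight $t\ne0$, $q=t^2$, and any $r,s$;
\item the array \eqref{three}, with nonzero weights $q,t,qt$ such that $q^m\ne t^n$ and $q^mt^n\ne1$ for $1\le m\le r+1$, $1\le n\le s+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our $t$ is $t^{-1}$ in the notation of \cite{ER}. The theorem shows that the exceptional set for \eqref{two} is the one expected in \cite[Remark 3.4]{ER}, except that $q=t$, $q=t^2$ and $t=q^2$ are not exceptional. Constant arrays are nondegenerate, so the theorem also contains \cite[Conjecture 4.8]{BCES}.
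\end{remark}

\subsection{Auxiliary lemmas}
Until Section 7 we keep the assumptions of Theorem \ref{main}. By \cite[Proposition 3.1]{ER} and its proof, finite generation means that the map
$$
\pi(x)=\sum_j[x_j]\ba_j
$$
vanishes only at $x=0$. In this case $\pi$ is a finite map onto $Y=\operatorname{Spec}A$, which we regard as a set of sequences. Let $G\subset S_N$ be the group permuting equal columns, and let $R=\C[x]^G$.

Call a sequence {\it negligible} if it has finitely many nonzero entries. The sequences $(i^kc^i)_{i\ge 1}$, $k\ge0$, $c\ne0$, are linearly independent modulo negligible ones. Let $\mathcal E$ be their span.

\begin{lemma}\label{pair}
Let $\ba,\bb$ be non-proportional columns. If the map $(y,z)\mapsto[y]\ba+[z]\bb$ is not injective, then $\ba/\bb=\pm[c](1-[q])/(1-[t])$, where $q,t\in\C$ are not roots of unity.
\end{lemma}

\begin{proof}
We have $([\alpha]-[\gamma])\ba=([\delta]-[\beta])\bb$ with $\alpha\ne\gamma$ and $\beta\ne\delta$. Each of the two differences has the form $\pm[c](1-[q])$ with $q\ne1$. They vanish in the same rows. So if one of them involves a root of unity then both do, and (D2) holds.
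\end{proof}

Let $K$ be a finitely generated field over $\C$.

\begin{lemma}\label{wronsk}
Let $u_1,\dots,u_d\in K^\times$ have pairwise nonconstant ratios. Let $v_1,\dots,v_d$ be sequences with entries in a finite dimensional $\C$-subspace $W\subset K$. If $\sum[u_\nu]v_\nu$ is negligible, then so is each $v_\nu$.
\end{lemma}

\begin{proof}
Restricting to a sufficiently general curve, we may assume that $K$ is the function field of a curve. Let $w_l$ be a basis of $W$. For irrational $\kappa$ the functions $u_\nu^\kappa$ have distinct monodromy characters, so the functions $u_\nu^\kappa w_l$ are linearly independent over $\C$. Their Wronskian is $\prod_\nu u_\nu^{\kappa\dim W}$ times a polynomial in $\kappa$, which is therefore nonzero. Hence the $u_\nu^iw_l$ are linearly independent for large integers $i$.
\end{proof}

Given $x,x'\in K^N$, divide their nonzero coordinates into {\it clusters}, two coordinates being in the same cluster if their ratio is constant.

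\begin{lemma}\label{fiber}
Let $\pi(x)=\pi(x')$. Suppose that $x$ meets $d$ clusters, with representatives $u_1,\dots,u_d$, and has at most two coordinates in each. Then $x'$ meets all these clusters. If $x'$ has at most $d+1$ nonzero coordinates, it meets no others. If in addition $d=N$ or the $u_\nu$ are algebraically independent, then each cluster makes the same contribution to $\pi(x)$ and to $\pi(x')$.
\end{lemma}

\begin{proof}
By Lemma \ref{wronsk}, the two contributions of any cluster differ by a negligible sequence. Since (D1) is excluded, $[\alpha]\ba_j\pm[\beta]\ba_k$ is negligible only if it is zero. By finite generation, a contribution of one or two coordinates is therefore never negligible. This gives the first two claims, and the third one for $d=N$. For algebraically independent $u_\nu$, compare the coefficients of $u_\nu^i$.
\end{proof}

\subsection{The quasi-invariance conditions}
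Call the hyperplanes $x_j=0$ and $x_j=cx_k$ {\it special}. At a general point $x$ of any other irreducible hypersurface, the fiber of $\pi$ is $Gx$ by Lemma \ref{fiber}, and $d\pi$ is injective by Lemma \ref{wronsk}. So $R$ is the normalization of $A$, and in codimension one $R/A$ is supported on the images of finitely many special hyperplanes.

Let $x$ be a general point of a special hyperplane $H$. Its clusters have representatives $u_1,\dots,u_{N-1}$, which are coordinates on $H$. By Lemma \ref{fiber}, the coordinates of any point $x'$ of the fiber through $x$ are constant multiples of the $u_\nu$. Cluster $\nu$ contributes a sequence $[u_\nu]\bb_\nu\ne 0$ which does not depend on $x'$. Each $x'$ has exactly one {\it excess place} $\nu$: either $\nu\ge1$ and cluster $\nu$ contains two coordinates, or $\nu=0$ and one coordinate is zero. Every other cluster $\mu$ contains one coordinate, whose column is determined by $\bb_\mu$. So the columns at the excess place depend only on $\nu$.

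In an analytic neighborhood of the fiber write $\pi=\sum_{\nu\ge0}\pi_\nu$, where $\pi_\nu$ is the contribution of the coordinates at place $\nu$. We say that a function near the fiber {\it descends} if it is the pullback of a holomorphic germ on $Y$.

\begin{lemma}\label{separ}
The entries of each $\pi_\nu$ descend.
\end{lemma}

\begin{proof}
Let $Z_\nu$ be the germ of the image of $\pi_\nu$. Its Zariski tangent space $V_\nu$ is a finite dimensional space of sequences, and $V_0$ consists of negligible sequences. We claim that for $\nu\ge1$ the space $V_\nu$ contains no nonzero negligible sequence.

If $\nu$ is never the excess place, then $Z_\nu$ is a smooth curve whose tangent vector has no zero entries. Otherwise $Z_\nu$ is a union of branches of a surface $\{[y]\ba+[z]\bb\}$, at points $(y,z)$ with $yz\ne0$. Suppose that $\ba,\bb$ are proportional, or that there are several such points. By Lemma \ref{pair}, $\ba,\bb\in\mathcal E\mathbf w$ for a sequence $\mathbf w$ without zero entries. A tangent vector is a finite combination of derivatives of the parametrization, so $V_\nu\subset\mathcal E\mathbf w$ and the claim holds. In the remaining case there is one branch. As (D1) is excluded, no nontrivial combination of its two first derivatives is negligible. So $Z_\nu$ is smooth, and the claim holds again.

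By homogeneity, $V_\nu$ is $[u_\nu]$ times a fixed space. So by Lemma \ref{wronsk} the sum of all the $V_\nu$ is direct for general $x$. Hence the addition map embeds the germ $\prod_\nu Z_\nu$, and each $\pi_\nu$ is a holomorphic function of $\pi$.
\end{proof}

For a subarray $T$, i.e., a sub-multiset of the columns, we write $A_T,A'_T,Y_T$ for the corresponding objects.

\begin{proposition}\label{hull}
The algebra $A'$ consists of all $\phi\in R$ satisfying the following conditions.
\begin{itemize}
\item[(P)] As a polynomial in any two variables $x_j,x_k$, $\phi$ lies in $A'_{\{j,k\}}$.
\item[(E)] If $\ba_m=[\alpha]\ba_j+[\beta]\ba_k$ and $\ba_m\ne\ba_j,\ba_k$, then the restriction of $\phi$ to $x_m=v$, $x_j=\alpha w$, $x_k=\beta w$ is symmetric in $v,w$.
\end{itemize}
\end{proposition}

\begin{proof}
The conditions are clearly necessary. Assuming them, we show that $\phi$ descends near the fiber considered above.

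First, $\phi$ is constant on this fiber. Two points with the same excess place, or with one excess place equal to $0$, differ up to $G$ in at most two coordinates, so (P) applies. Now let the excess places $\nu,\nu'$ be distinct and nonzero. Let the first point have columns $\ba_j,\ba_k$ at $\nu$, and $\ba_m$ at $\nu'$. Comparing with the second point, we see that $\bb_\nu$ is equivalent to one of these three columns. If it is equivalent to $\ba_j$ or $\ba_k$, then (P) relates the first point to a point with excess place $0$. Otherwise (E) relates it to a point with excess place $\nu'$.

Taking a root of a nonzero entry of $\pi_\nu$, we extend each $u_\nu$ to a function which descends. Subtracting a function of the $u_\nu$, we may assume that $\phi$ vanishes on the preimage of $\pi(H)$ near the fiber. Let $\phi_\nu$ be equal to $\phi$ near the points with excess place $\nu$, and to zero near the other points. Near the former points, $\phi_\nu=g(\pi_\nu,(u_\mu)_{\mu\ne\nu})$ for a single holomorphic function $g$. This follows from (P) if $\nu\ge 1$, and is obvious if $\nu=0$. Near the other points, $(\pi_\nu,(u_\mu))$ takes only values that it takes on $H$, and there $g$ vanishes. So the formula holds everywhere, and $\phi=\sum\phi_\nu$ descends by Lemma \ref{separ}.
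\end{proof}

\subsection{Passing to subarrays}
Consider a relation $\mathbf c=[\alpha]\ba+[\beta]\bb$, $\alpha\beta\ne0$, between columns of the whole array. A subarray $S'$ is a {\it contraction} of a subarray $S$ if, for some such relation, it is obtained from $S$ by replacing $\ba,\bb$ with $\mathbf c$, or, when $\mathbf c=\ba$, by deleting $\bb$. Then $Y_{S'}$ is a divisor in $Y_S$. So every element of $A'_S$ has a well defined restriction to a polynomial in the variables of $S'$.

\begin{proposition}\label{sub}
Suppose that $A=A'$, and let $T$ be a subarray. Let $\mathcal T$ consist of $T$, its contractions, and all subarrays with at most $|T|-2$ columns. Let $\phi_S\in A'_S$, $S\in\mathcal T$, be homogeneous of the same positive degree. Suppose that $\phi_S$ restricts to $\phi_{S'}$ whenever $S'$ is a contraction of $S$. Then $\phi_T\in A_T$.
\end{proposition}

\begin{proof}
Let $x^0$ have zero coordinates in $T$ and general coordinates elsewhere. For $b$ in the fiber through $x^0$, let $T_b$ be the subarray formed by the zero coordinates of $b$. By Lemma \ref{fiber}, $|T_b|\le|T|$, with equality only if $T_b=T$. If $|T_b|=|T|-1$, then $b$ has one cluster with two coordinates, and comparing the columns shows that $T_b$ is a contraction of $T$. Thus $T_b\in\mathcal T$ for all $b$.

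Let $U$ be a small neighborhood of $\pi(x^0)$, so that $\pi^{-1}(U)$ is a disjoint union of neighborhoods $U_b$. On $U_b$, call the coordinates in $T_b$ {\it small}, and let $\widetilde\phi$ be the function $\phi_{T_b}$ of these coordinates. We claim that $\widetilde\phi$ descends to $U$.

Since $A=A'$, the analytic sheaf associated to $R/A$ has no sections supported in codimension two. So it is enough to check the claim near the fiber through a general point $x\in\pi^{-1}(U)$ of one of finitely many special hyperplanes. The ratios of coordinates within a cluster take finitely many values. As $U$ is small, each cluster is therefore small at all points of this fiber or at none of them. By Lemma \ref{separ}, the contribution $\rho$ of the small coordinates to $\pi$ descends.

At the points whose excess place is $0$ or a small cluster, the small coordinates form the same subarray $S$. At the remaining points they form the same subarray $S'$. If both kinds of points occur, then $S'$ is a contraction of $S$. Hence $\widetilde\phi=\phi_S\circ\rho$ near the whole fiber, or $\widetilde\phi=\phi_{S'}\circ\rho$ if only the second kind occurs. In either case $\rho(x)$ is a general point of a subvariety of codimension at most one in $Y_S$ (respectively $Y_{S'}$), so the function in question is regular there. This proves the claim.

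Now restrict to $U_{x^0}$ and fix the coordinates outside $T$. We obtain an expression of $\phi_T$ as a convergent power series in the generators of $A_T$. Taking its homogeneous component gives $\phi_T\in A_T$.
\end{proof}

\section{Type $(1,1)$}

\subsection{The normal form}

\begin{proposition}\label{normal}
If $A=A'$, then after rescaling the array has one of the forms
$$
{\rm(I)}\quad \ba_j=1-[q_j],\qquad\qquad{\rm(II)}\quad\ba_j=(1-[q_j])^{-1},
$$
where the $q_j$ are weights, which are complex numbers in case {\rm(II)}. If there are at most two distinct columns, it has the form {\rm(I)}.
\end{proposition}

\begin{proof}
Let $T$ consist of two columns, and let $\phi\in A'_T$ be homogeneous of positive degree. Its restrictions to the contractions of $T$, together with $\phi_\emptyset=0$, satisfy the assumptions of Proposition \ref{sub}. Hence $A_T=A'_T$.

Let the two columns be non-proportional. Then the map $\C^2\to Y_T$ is an immersion outside the origin. If it were also injective, $A_T=A'_T$ would be the whole polynomial ring, whereas it has dimension one in degree one. So the ratio of the two columns is as in Lemma \ref{pair}.

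Consider the group of sequences without zero entries, modulo the sequences $\pm[c]$, written additively. Let $\omega_q$ be the class of $1-[q]$, where $q\in\C$ is not a root of unity. Then $\omega_0=0$ and $\omega_q=\omega_{1/q}$, since $1-[q]=-[q](1-[q^{-1}])$. We claim that the $\omega_q$, $q\ne0$, satisfy no other relations, and that their span contains no nontrivial class of a constant sequence.

Indeed, an identity $\prod(1-[q_\nu])=\lambda[c]\prod(1-[t_\mu])$ is an identity in the group algebra of a finitely generated group $\Gamma\subset\C^\times$. Choose a homomorphism $\ell:\Gamma\to\mathbb R$ which is nonzero on all $q_\nu,t_\mu$. Inverting some of these numbers, which changes $c$ and the sign of $\lambda$, we may assume that $\ell$ is positive on them. The terms with the lowest value of $\ell$ give $\lambda=c=1$. The next terms give $q_\nu=t_\mu$ for some $\nu,\mu$, and we proceed by induction.

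By finite generation, distinct columns have distinct classes. The difference of two such classes is either the class of a constant or a {\it root} $\omega_q-\omega_t\ne0$. By the claim, a nontrivial constant class plus a root is neither of these. So if two distinct columns are proportional then all columns are, and we get the form (I) with classical weights.

Otherwise all differences are roots. The difference of distinct roots $\omega_q-\omega_t$ and $\omega_{q'}-\omega_{t'}$ is a root only if $\omega_q=\omega_{q'}$ or $\omega_t=\omega_{t'}$. So the differences with a fixed column all have the same first term, or all have the same second term. After rescaling, either $\ba_j=\pm(1-[q_j])$ for all $j$, or $\ba_j=\pm(1-[q_j])^{-1}$ for all $j$. The signs are removed by inverting nonzero $q_j$, and by an overall change of sign for the column with $q_j=0$. For two columns, multiplying the rows by $(1-[q_1])(1-[q_2])$ turns (II) into (I).
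\end{proof}

Conversely, arrays of the forms (I) and (II) are nondegenerate. For (D1) this follows from the independence of the sequences $[c]$. In (D2), comparing the lowest terms as above gives $q_j=q_k^{\pm1}$, so the columns are proportional.

In case (I), $\pi(x)=0$ means that the multisets $\{x_j\}$ and $\{q_jx_j\}$ coincide. So finite generation means that no product of the weights over a nonempty set of columns equals $1$. For classical weights this is \cite[Proposition 2.6 and Remark 2.7]{BCES}. In both forms, finite generation gives $q_jq_k\ne 1$.

\subsection{Relations between columns}

\begin{lemma}\label{rel}
Let $\ba_m=[\alpha]\ba_j+[\beta]\ba_k$ with $\alpha\beta\ne0$. In case {\rm(I)}, $q_m=q_jq_k$, and $(\alpha,\beta)$ is $(1,q_j)$ or $(q_k,1)$. In case {\rm(II)}, if $q_j\ne q_k$, then one of $q_j,q_k$ is zero and the other is $q_m$.
\end{lemma}

\begin{proof}
The classical case is clear. Otherwise, in case (I) the multisets $\{\alpha,\beta,q_m\}$ and $\{1,\alpha q_j,\beta q_k\}$ coincide. So, say, $\alpha=1$. As $\beta\ne\beta q_k$, we get $\beta=q_j$ and $q_m=q_jq_k$.

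In case (II), expand the three terms in the direction in which $\ell$ grows. Each becomes, up to sign, the sum of $[c]$ over a geometric progression with ratio $q^{\pm1}$, or over a single point if $q=0$. One of these three sets is the disjoint union of the other two. If both parts are infinite, they have the same ratio, so they come from equal columns, say $\ba_m=\ba_j$. But these two terms have the same sign and stand on opposite sides of the relation, which is impossible. So one part is a point, and the other has the same ratio as the whole set. This gives the claim.
\end{proof}

In case (I), say that some coordinates, taken in a given order, form a {\it chain} if each is equal to the previous one times the weight of the previous one. Put
$$
\delta_{jk}\phi=\phi|_{x_j=w,\;x_k=q_jw}-\phi|_{x_k=w,\;x_j=q_kw}.
$$
For classical weights this is $w(\lambda_j\partial_k-\lambda_k\partial_j)\phi|_{x_j=x_k=w}$. By Theorem \ref{rs} below, applied with $r=s=1$, condition (P) for $q_j\ne q_k$ is the equation $\delta_{jk}\phi=0$. It says that $\phi$ does not change when two adjacent members of a chain are interchanged, the starting point being kept. In case (II), condition (P) is the same equation with $q_j$ and $q_k$ interchanged.

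Moving $x_l$ through a chain in two steps, we get the following lemma. (In the classical case, note that for $x_j=x_k=x_l$ the vector $(\partial_j\phi,\partial_k\phi,\partial_l\phi)$ is proportional to $(\lambda_j,\lambda_k,\lambda_l)$.)

\begin{lemma}\label{chain}
In case {\rm(I)}, if $\delta_{jl}\phi=\delta_{kl}\phi=0$, then the restriction of $\phi$ to $x_k=q_jx_j$ satisfies the corresponding equation for the weights $q_jq_k$ and $q_l$.
\end{lemma}

\section{Type $(r,s)$}

\subsection{The result}
Let $q\ne t$ be weights such that $q^mt^n\ne1$ for $1\le m\le r$, $1\le n\le s$. Let $\Lambda_{r,s}$ be the algebra generated by \eqref{two}, and let $R_{r,s}=\C[y,z]^{S_r\times S_s}$. Let $\cQ_{r,s}\supset\Lambda_{r,s}$ be the algebra of all $\phi\in R_{r,s}$ such that
$$
\phi|_{y_1=w,\;z_1=qw}=\phi|_{z_1=w,\;y_1=tw}.
$$
Put $(u)_k=(1-u)\cdots(1-u^k)$.

\begin{theorem}\label{rs}
(i) $\cQ_{r,s}$ is CM, with Hilbert series $h_{r,s}=\sum_{k=0}^r u^{k(s+1)}/((u)_k(u)_s)$.

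(ii) If $q^m\ne t^n$ for $1\le m\le r$, $1\le n\le s$, then $\Lambda_{r,s}=\cQ_{r,s}$.

(iii) If $q^m=t^n$ for some such $m,n$, then $\Lambda_{r,s}$ and $\cQ_{r,s}$ differ in degree $rs-(r-m)(s-n)+m+n$.

(iv) If $q=t^2$, then $\Lambda_{r,s}$ is CM.
\end{theorem}

For generic parameters, the Hilbert series and part (ii) are due to Sergeev and Veselov \cite{SV1,SV2}, and the CM property to \cite{BCES,ER}. The classical case of (iv) follows from \cite[Proposition 3.11]{EGL}. The proof below does not use these results, nor Sections 2 and 3 apart from the criterion of finite generation.

\subsection{Proof of parts (i)--(iii)}
Let $P=\C[e_0,e_1,\dots,f_0,f_1,\dots]$, with $\deg e_a=\deg f_a=a$. Let $P_{r,s}$ be the part of $P$ having degree $r$ in the $e_a$ and degree $s$ in the $f_b$. It is the graded dual of $R_{r,s}$: the monomial $e_{a_1}\cdots e_{a_r}f_{b_1}\cdots f_{b_s}$ extracts the coefficient of $y_1^{a_1}\cdots y_r^{a_r}z_1^{b_1}\cdots z_s^{b_s}$. Multiplication by $Q_i$ is dual to a derivation of $P$. Put
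$$
F_k=\sum_{a+b=k}c_{ab}e_af_b,\qquad c_{ab}=q^b-t^a,\qquad I=(F_1,F_2,\dots).
$$
Then $\cQ_{r,s}$ is dual to $(P/I)_{r,s}$. Since $q,t$ are not roots of unity, the pairs $(a,b)$ with $c_{ab}=0$ are the multiples of a single vector, which is either zero or has both entries positive.

\begin{lemma}\label{regular}
The sequence $F_1,F_2,\dots$ is regular.
\end{lemma}

\begin{proof}
We show that the zero set of $F_1,\dots,F_p$ in the space with coordinates $e_0,\dots,e_p,f_0,\dots,f_p$ has codimension at least $p$. Consider the stratum on which $e_a$ and $f_b$ are the first nonzero coordinates of each kind (with $a=p+1$ or $b=p+1$ if there are none). It has codimension $a+b$, so we may assume that $a+b\le p$. On this stratum $F_{a+b}=c_{ab}e_af_b$, so it meets the zero set only if $c_{ab}=0$. In that case $c_{a,b+k}\ne0$ for $k\ge1$, and the equations $F_{a+b+k}=0$ determine $f_{b+k}$ successively for $1\le k\le p-a-b$.
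\end{proof}

(i) The span of the $F_k$ is dual to the $\Lambda_{1,1}$-module $E=\C[y,z]/\cQ_{1,1}$. We have $E\cong w\C[w]$, with $Q_i$ acting by $(1-q^it^i)w^i$. So $E$ is a CM module of dimension one. The graded dual of the Koszul complex of $(F_k)$ is an exact sequence of $\Lambda_{r,s}$-modules
$$
0\to\cQ_{r,s}\to C^0\to C^1\to\cdots\to C^{\min(r,s)}\to0,\qquad C^k=R_{r-k,s-k}\otimes{\textstyle\bigwedge^k}E.
$$
The module $C^k$ is a direct summand of $R_{r-k,s-k}\otimes E^{\otimes k}$, which is finite over $\Lambda_{r,s}$ and has depth $r+s-k$. Hence $\cQ_{r,s}$ has depth $r+s$.

By Lemma \ref{regular}, the Hilbert series $h_{r,s}$ of $(P/I)_{r,s}$, for all $r,s\ge0$, satisfy
$$
\sum_{r,s} h_{r,s}X^rZ^s=\prod_{k\ge0}\frac{1-u^{k+1}XZ}{(1-u^kX)(1-u^kZ)}.
$$
Multiplying by $1-X$ and applying the $q$-binomial theorem in $Z$, we get
\begin{equation}\label{diff}
h_{r,s}-h_{r-1,s}=u^{r(s+1)}/((u)_r(u)_s).
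\end{equation}

(ii) Interchanging the roles of $y$ and $z$ if necessary, we may assume that $c_{ab}\ne0$ for $1\le a\le s$ and all $b$. Put $P^{a,b}=P/(I,e_0,\dots,e_{a-1},f_0,\dots,f_{b-1})$. For $1\le a\le s$ we have $e_af_b=0$ in $P^{a,b}$, which gives an exact sequence
$$
P^{a+1,b}\xrightarrow{f_b}P^{a,b}\to P^{a,b+1}\to0.
$$
Use descending induction on $a\le s+1$ and, in each degree, on $b$. It shows that the part of $P^{a,b}$ having degree $s+1-a$ in the $f$'s is spanned by monomials not involving $e_0,\dots,e_s$. Take $a=1$, $b=0$. We find that for every $r'$ the cokernel of $e_0:(P/I)_{r'-1,s}\to(P/I)_{r',s}$ has Hilbert series at most $u^{r'(s+1)}/((u)_{r'}(u)_s)$. By \eqref{diff}, all these maps are injective. So $(P/I)_{r,s}$ embeds in
$$
(P/I)[e_0^{-1}]=\C[e_0^{\pm1},e_1,e_2,\dots,f_0].
$$

Write $e(w)=\sum e_aw^a$ and $f(w)=\sum f_bw^b$. The ideal $I$ expresses the equation $e(w)f(qw)=e(tw)f(w)$. Its solutions with $e_0=f_0=1$ are
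\begin{equation}\label{exp}
e(w)=\exp\sum_{i\ge1}\tau_i(1-q^i)w^i,\qquad f(w)=\exp\sum_{i\ge1}\tau_i(1-t^i)w^i.
\end{equation}
The value of $\theta\in P_{r,s}$ at this point is the pairing of $\theta$ with $\exp\sum\tau_iQ_i$. Thus $\theta$ annihilates $\Lambda_{r,s}$ if and only if it vanishes in $(P/I)[e_0^{-1}]$. By the above, this implies $\theta\in I$, as required.

(iii) Since $c_{nm}=0$, the elements $F_1,\dots,F_{m+n}$ are combinations of $e_0,\dots,e_{n-1}$, $f_0,\dots,f_{m-1}$ with homogeneous linear coefficients. The determinant $\Delta$ of these coefficients lies in $P_{m,n}$ and has degree
$$
\tbinom{m+n+1}2-\tbinom m2-\tbinom n2=mn+m+n.
$$
For large $p$, consider the ideals
$$
I_p=(F_1,\dots,F_p)\subset J=(e_0,\dots,e_{n-1},f_0,\dots,f_{m-1},F_{m+n+1},\dots,F_p).
$$
By Lemma \ref{regular}, both are generated by regular sequences of length $p$, and the transition matrix has determinant $\Delta$. In this situation $I_p:\Delta=J$ by Wiebe's theorem \cite[Corollary 2.3.10]{BH}.

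Put $\theta=\Delta e_n^{r-m}f_m^{s-n}\in P_{r,s}$. It has the degree stated in (iii). Since $e_0\in J$, we have $e_0\theta\in I$, so $\theta$ annihilates $\Lambda_{r,s}$. The ideal $J$ vanishes at the point $e(w)=w^n$, $f(w)=w^m$, and $e_n^{r-m}f_m^{s-n}$ does not. So $\theta\notin I$, i.e., $\theta$ does not annihilate $\cQ_{r,s}$. \qed

\subsection{Proof of part (iv)}
Here $\Lambda_{r,s}$ is the image of the algebra of symmetric polynomials in $n=2r+s$ variables under the substitution $(y_1,ty_1,\dots,y_r,ty_r,z_1,\dots,z_s)$. Setting $z_s=tz_{s-1}$ gives a surjection $\Lambda_{r,s}\to\Lambda_{r+1,s-2}$. Let $K_{r,s}$ be its kernel, and put $K_{r,s}=\Lambda_{r,s}$ for $s\le1$. The algebra $\Lambda_{0,n}$ is polynomial. So by induction on $r$ it is enough to show that $K_{r,s}$ has depth $r+s$. We use exact sequences of the kind that underlie the Rogers-Ramanujan recursions (cf.\ \cite{BGK}).

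Let $B^{a,b}$ be the quotient of $P^{a,b}$ by the coefficients of $f(w)f(tw)$. Let $M^{a,b}_{r,s}$ be the graded dual of $B^{a,b}_{r,s}$. It is the $\Lambda_{r,s}$-module of all $\phi\in\cQ_{r,s}$ which vanish for $z_2=tz_1$ and are divisible by $\prod y_j^a\prod z_l^b$. In particular, $K_{r,s}\subset M^{0,0}_{r,s}$. We only consider $0\le a\le2b$.

Now $c_{ab}=0$ exactly when $a=2b$. In $B^{a,b}$ we have $f_b^2=f_bf_{b+1}=0$. If $a<2b$, then $F_{a+b}$ gives $e_af_b=0$. If $a=2b-1$, then $F_{a+b+1}$ also gives $e_af_{b+1}=0$. Dualizing the multiplication by $f_b$ and by $e_a$, we get exact sequences of modules
\begin{align}
&0\to M^{a,b+1}_{r,s}\to M^{a,b}_{r,s}\to M^{a',b+2}_{r,s-1},\label{fstep}\\
&0\to M^{a+1,b}_{r,s}\to M^{a,b}_{r,s}\to M^{a,b'}_{r-1,s}\qquad(a<2b).\label{estep}
\end{align}
Here $a'=a+1$ if $a<2b$, and $a'=a$ if $a=2b$. Also $b'=b+1$ if $a<2b-1$, and $b'=b+2$ if $a=2b-1$. The last maps take the coefficients of $z_s^b$ and $y_r^a$, so they lower the degree by $b$ and $a$. Modules with a negative index are zero. Put
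$$
g^{a,b}_{r,s}=\frac{u^{ar+bs+rs+s(s-1)}}{(u)_r(u)_s}\cdot
\begin{cases}1,&a<2b,\\ u^{-r}(1-u^s+u^{r+s}),&a=2b.\end{cases}
$$
Direct substitution gives
$$
g^{a,b}_{r,s}=g^{a,b+1}_{r,s}+u^bg^{a',b+2}_{r,s-1},\qquad
g^{a,b}_{r,s}=g^{a+1,b}_{r,s}+u^ag^{a,b'}_{r-1,s}\quad(a<2b).
$$
Using \eqref{fstep}, induction on $s$, and descending induction on $b$ in each degree, we see that the Hilbert series of $M^{a,b}_{r,s}$ is at most $g^{a,b}_{r,s}$.

Next we claim that
\begin{equation}\label{durfee}
\sum_{2r+s=n}g^{0,0}_{r,s}=\frac1{(u)_n}.
\end{equation}
Indeed,
$$
g^{0,0}_{r,s}=\frac{u^{(s-1)(r+s)}}{(u)_r(u)_{s-1}}+\frac{u^{s(r+s)}}{(u)_r(u)_s},
$$
where the first term is omitted for $s=0$. The two terms count the partitions $\kappa$ with at most $n$ parts such that $\kappa_{r+s}=s-1$, respectively $\kappa_{r+s}\ge s\ge\kappa_{r+s+1}$. Each partition is counted once, namely for the least $r$ with $\kappa_{n-r}\ge n-2r-1$.

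The Hilbert series of the $K_{r,s}$ with $2r+s=n$ also add up to $1/(u)_n$. So \eqref{durfee} gives $K_{r,s}=M^{0,0}_{r,s}$, with Hilbert series $g^{0,0}_{r,s}$. If our bound is attained by the middle term of \eqref{fstep} or \eqref{estep}, then it is attained by the outer terms, and the last map is surjective. Starting from $(a,b)=(0,0)$, we conclude that the last maps are always surjective.

Finally, $\sigma=\prod y_j^2\prod z_l$ belongs to $\Lambda_{r,s}$, and
$$
M^{a,b}_{r,s}\supset M^{a,b+1}_{r,s}\supset M^{a+1,b+1}_{r,s}\supset M^{a+2,b+1}_{r,s}=\sigma M^{a,b}_{r,s}.
$$
By induction on $r+s$, the nonzero successive quotients have depth $r+s-1$. Hence $M^{a,b}_{r,s}$ has depth $r+s$. \qed

\begin{remark}
The Hilbert series of $K_{0,n}$ and $K_{1,n-2}$ add up to the one found in \cite{KMSV} for the ideal of two double roots.
\end{remark}

\section{Type $(1,1,1)$}

\begin{proposition}\label{triple}
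Suppose that $A=A'$ and that there are at least three distinct columns. Then the array has the form {\rm(I)} with exactly three distinct weights. They are nonzero, and one of them is the product of the other two.
\end{proposition}

\begin{proof}
Let $T$ consist of three distinct columns, with parameters $q_1,q_2,q_3$. In case (I), assume that none of these is the product of the other two, and that $T$ contains the column of weight $0$ if the array has one. (Any triple containing that column qualifies.) In case (II), let $T$ be arbitrary. We will reach a contradiction.

By Proposition \ref{hull} and Lemma \ref{rel}, $A'_T$ is defined by the three equations $\delta_{jk}\phi=0$. For $\phi$ of degree $7$, each $\delta_{jk}\phi$ is a form of degree $7$ in $(w,x_l)$ divisible by $w$. So we have $21$ linear conditions on a space of dimension $36$. They are dependent. Indeed, summing over the cyclic permutations $(j,k,l)$ of $(1,2,3)$, we have in case (I)
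$$
\sum\big((\delta_{jk}\phi)(1,q_jq_k)-(\delta_{jk}\phi)(q_l,1)\big)=0,
$$
since the values of $\phi$ on the six chains starting at $1$ cancel. This relation is nontrivial, because $q_l^7\ne1$. For classical weights use instead $\sum\lambda_l(\delta_{jk}\phi)(1,1)=0$, and in case (II) use $\sum(\delta_{jk}\phi)(1,1)=0$. Thus $\dim A'_T[7]\ge16$. But $\dim A_T[7]\le15$, the number of partitions of $7$.

On the other hand, $A_T=A'_T$. To see this, let $\phi\in A'_T$ be homogeneous of positive degree. We construct a family as in Proposition \ref{sub}, using Lemma \ref{rel} to list the contractions.

In case (II), the only possible contraction of $T$ is the deletion of a column with $q_l=0$. The restriction of $\phi$ to $x_l=0$ satisfies $\delta_{jk}\phi=0$, and the resulting subarray has no contractions. We assign zero to all smaller subarrays.

In case (I), a column can be deleted only if the array has a zero weight. The result is then the same as that of merging it with the column of weight $0$. So the contractions of $T$ have weights $q_jq_k\ne q_l$, and by Lemma \ref{chain} the restrictions of $\phi$ to them lie in the corresponding algebras $A'_S$. Any further contraction gives one column of weight $q_1q_2q_3$. The restriction to it is the value of $\phi$ on a chain of all three coordinates, which does not depend on their order. We assign zero to the remaining subarrays.

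So $A_T=A'_T$, a contradiction. Hence the array has the form (I), the weights are nonzero, and in any triple of distinct weights one is the product of the other two.

Suppose that there are four distinct weights $a,b,c,d$, with $a=bc$. Considering $b,c,d$, we may assume that $b=cd$, so $a=c^2d$. Then one of the relations $a=cd$, $d=ac$, $c=ad$ holds. They give $c=1$, $c^3=1$ and $bd=1$ respectively, all of which are impossible.
\end{proof}

\section{Type $(k,r,s)$}

\subsection{Reduction to $k=1$}
Let $qt,q,t$ be distinct nonzero weights. Let $A_{k,r,s}$ be the algebra of the array containing them with multiplicities $k,r,s\ge1$. As before, it is assumed to be finitely generated.

\begin{lemma}\label{reduce}
If $A_{k,r,s}=A'_{k,r,s}$, then $A_{k',1,1}=A'_{k',1,1}$ for $1\le k'\le k$.
\end{lemma}

\begin{proof}
By Lemma \ref{rel} and finite generation, the only possible contraction of the subarray of type $(k',1,1)$ consists of $k'+1$ columns of weight $qt$, and it has no contractions of its own. An element of $A'_{k',1,1}$ restricts to a symmetric polynomial on it. Apply Proposition \ref{sub}, assigning zero to all smaller subarrays.
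\end{proof}

\begin{lemma}\label{twooneone}
$A_{2,1,1}\ne A'_{2,1,1}$.
\end{lemma}

\begin{proof}
Let the variables $x_1,x_2,y,z$ have weights $qt,qt,q,t$. Let $V$ be the space of forms of degree $9$, symmetric in $x_1,x_2$ and divisible by $(z-qy)(y-tz)$. Then $\dim V=36+21+10+3=70$. Put
$$
\delta_1\phi=\phi|_{x_1=w,\,y=qtw}-\phi|_{y=w,\,x_1=qw},\qquad
\delta_2\phi=\phi|_{x_1=w,\,z=qtw}-\phi|_{z=w,\,x_1=tw}.
$$
By Proposition \ref{hull}, the common kernel $V_0\subset V$ of $\delta_1,\delta_2$ lies in $A'_{2,1,1}$. We claim that $\dim V_0\ge19$. By semicontinuity we may assume that $q,t$ are generic complex numbers. (For classical weights, take $q=e^{h\lambda}$, $t=e^{h\mu}$, divide $\delta_1,\delta_2$ by $h$, and let $h\to0$.)

For $\phi\in V$, the form $\delta_2\phi$ is divisible by $w(y-tw)$. So $\delta_2$ has rank at most $36$.

Now let $\delta_2\phi=0$. Both terms of $\delta_1\phi$ vanish for $z=qw$. They also vanish for $z=q^2tw$ and for $w=tz$: in these cases $x_1,y,z$ form a chain, and interchanging $x_1$ and $z$ if necessary makes $y$ and $z$ adjacent. Thus
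$$
\delta_1\phi=w(z-qw)(z-q^2tw)(w-tz)\,g(w,x_2,z),
$$
where $g$ lies in the $21$-dimensional space of ternary quintics. By symmetry, $\delta_1\phi$ takes the same values at $(x_2,z)=(v,qtv)$ and at $(x_2,z)=(tv,v)$. After cancelling common factors, this reads
$$
q^2t(qt^2v-w)\,g(w,v,qtv)=(v-q^2tw)\,g(w,tv,v).
$$
The two restrictions of $g$ can be any two binary quintics divisible by $v$, and the two linear factors are independent. So the difference of the two sides can be any binary sextic divisible by $v$, and we get at least $6$ conditions on $g$. Hence $\dim V_0\ge70-36-15=19$.

Restriction to $z=qy$ kills $V_0$. It maps $A_{2,1,1}$ onto the algebra of symmetric polynomials in three variables, which has dimension $12$ in degree $9$. So $A_{2,1,1}=A'_{2,1,1}$ would give $\dim A_{2,1,1}[9]\ge31$. But there are only $30$ partitions of $9$.
\end{proof}

\subsection{Type $(1,r,s)$}
For $k=1$, finite generation means that $q^mt^n\ne1$ for $1\le m\le r+1$, $1\le n\le s+1$.

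\begin{theorem}\label{oners}
If $q^m\ne t^n$ for $1\le m\le r+1$, $1\le n\le s+1$, then $A_{1,r,s}$ is CM. Otherwise $A_{1,r,s}\ne A'_{1,r,s}$.
\end{theorem}

\begin{proof}
Put $\tilde r=r+1$, $\tilde s=s+1$. As in \cite[Section 4]{ER}, we restrict $\cQ_{\tilde r,\tilde s}$ to the hyperplane $y_{\tilde r}=x$, $z_{\tilde s}=qx$. By quasi-invariance, the kernel is $DR_{\tilde r,\tilde s}$, where
$$
D=\prod_{j,l}(z_l-qy_j)(y_j-tz_l).
$$
By Theorem \ref{rs}(i), the algebra $\cQ_{\tilde r,\tilde s}$ has depth $r+s+2$, and so does the kernel. So the image $B$ has depth at least $r+s+1$, and is CM. The image of $\Lambda_{\tilde r,\tilde s}$ is $A_{1,r,s}$. The first claim now follows from Theorem \ref{rs}(ii).

Suppose that $q^m=t^n$ with $m\le\tilde r$, $n\le\tilde s$, and that $A_{1,r,s}=A'_{1,r,s}$. If $q=t^2$ or $t=q^2$, we may assume by Lemma \ref{reduce} that $r=s=1$. Then in all cases condition (E) arises only from the relation $qt=q\cdot t$. Elements of $B$ satisfy it by symmetry, and they satisfy (P) by Lemma \ref{chain}. So $B=A_{1,r,s}$, i.e.,
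$$
\cQ_{\tilde r,\tilde s}=\Lambda_{\tilde r,\tilde s}+DR_{\tilde r,\tilde s}.
$$
Hence $\cQ_{\tilde r,\tilde s}$ and $\Lambda_{\tilde r,\tilde s}$ agree in degrees less than $2\tilde r\tilde s$. By Theorem \ref{rs}(iii), they differ in degree
$$
\tilde r\tilde s-(\tilde r-m)(\tilde s-n)+m+n\le\tilde r\tilde s+\tilde r+\tilde s\le2\tilde r\tilde s.
$$
This is a contradiction unless $m=n=\tilde r=\tilde s=2$, that is, $r=s=1$ and $t=-q$.

In this last case, consider the points $\mathbf p=(-1,1,q)$ and $\mathbf p'=(-1,-q,1)$ in the coordinates $(x,y,z)$. The map $\pi$ takes the value $[1]+[-1]-[q^2]-[-q^2]$ at all four points $\pm\mathbf p,\pm\mathbf p'$. Therefore
$$
\theta(\phi)=(y\partial_y\phi)(\mathbf p)-(z\partial_z\phi)(\mathbf p')+(y\partial_y\phi)(-\mathbf p)-(z\partial_z\phi)(-\mathbf p')
$$
is a point derivation of $A_{1,1,1}$. It vanishes on each $Q_i$, hence on $A_{1,1,1}$.

Let $\Pi$ be the product of the equations of the six planes on which two coordinates form a chain. Every multiple of $\Pi$ satisfies (P) and (E). Each of the four points lies on one of these planes, and $\mathbf p$ lies only on $z=qy$. Choose a polynomial $g$ which vanishes at $-\mathbf p$ and $\pm\mathbf p'$, but not at $\mathbf p$. Then $\Pi g\in A'_{1,1,1}$ and $\theta(\Pi g)\ne0$, a contradiction.
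\end{proof}

\subsection{Proof of Theorem \ref{main}}
The implication (a)$\Rightarrow$(b) is standard, and (c)$\Rightarrow$(a) follows from Theorems \ref{rs} and \ref{oners}.

Assume (b). If there are exactly two distinct columns, then by Proposition \ref{normal} the array is \eqref{two}, and $q^mt^n\ne1$ for $1\le m\le r$, $1\le n\le s$. If $q=t^2$ or $t=q^2$, we are in case (2). Otherwise condition (E) is empty by Lemma \ref{rel}, so $\Lambda_{r,s}=A'=\cQ_{r,s}$. By Theorem \ref{rs}(iii), we are in case (1).

If there are more than two distinct columns, then $A=A_{k,r,s}$ by Proposition \ref{triple}. Lemmas \ref{reduce} and \ref{twooneone} give $k=1$. By Theorem \ref{oners}, we are in case (3). \qed

\section{Degenerate arrays}

Neither (D1) nor (D2) can be dropped from the definition of a degenerate array.

\begin{example}
Let $N<n_1<\dots<n_{N-1}$, each $n_j$ dividing the next. Let $a_{ij}=2$ if $i=n_j$, and $a_{ij}=1$ otherwise. Then $A$ is generated by the symmetric polynomials and the elements $x_j^{n_j}$, $j<N$. The element $x_k^{n_k}$ is a root of $\prod_{j\ge k}(X-x_j^{n_k})$, whose coefficients are expressed through the earlier generators. So $A$ is generated by $N!$ elements as a module over the symmetric polynomials. Its rank is $N!$, since no nontrivial permutation fixes it pointwise. Thus $A$ is CM, although it has $N$ inequivalent columns.
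\end{example}

An infinite-parameter family satisfying (D2) for $N=2$ is given in \cite[Remark 2.6]{ER}. The method of Section 4 gives a family which is CM for all types $(r,s)$. It is the limit of \eqref{two} as $(q,t)\to(\zeta,\zeta^{-1})$, where $\zeta$ is a primitive $d$-th root of unity. The corresponding limit of Macdonald polynomials was introduced by Uglov \cite{U}.

\begin{proposition}
Let $d\ge2$, and let $\lambda,\mu\in\C^\times$ with $\lambda/\mu\notin\mathbb Q$. For all $r,s$, the algebra generated by
$$
Q_i=\begin{cases}p_i(y_1,\dots,y_r)-p_i(z_1,\dots,z_s),&d\nmid i,\\ \lambda p_i(y_1,\dots,y_r)+\mu p_i(z_1,\dots,z_s),&d\mid i,\end{cases}
$$
is CM, with Hilbert series $h_{r,s}$.
\end{proposition}

\begin{proof}
The $Q_i$ with $d\mid i$ have no common zero except the origin, so the algebra is finitely generated. In Subsection 4.2, take $c_{ab}=1$ if $d\nmid a+b$, and $c_{ab}=\lambda b-\mu a$ otherwise. Then $c_{ab}=0$ only for $a=b=0$, so Lemma \ref{regular} and \eqref{diff} hold.

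For $e_0=f_0=1$, the equations $F_k=0$ say that $ef\in\C[[w^d]]$, and that $\lambda\log f-\mu\log e$ has no terms of degree divisible by $d$. Their solutions are given by \eqref{exp} with the columns of the present array. So the proof of Theorem \ref{rs}(ii) shows that our algebra is dual to $(P/I)_{r,s}$.

Finally, $F_{k+d}(Q_d\phi)=(\lambda+\mu)F_k(\phi)$ for $\phi\in\C[y,z]$. Hence $Q_d$ acts injectively on $E$, which is therefore a CM module of dimension one. Now the proof of Theorem \ref{rs}(i) applies.
\end{proof}

\begin{thebibliography}{KMSV}

\bibitem[BGK]{BGK} Y. Bai, E. Gorsky, O. Kivinen, Quadratic ideals and Rogers-Ramanujan recursions, Ramanujan J. 52 (2020), 67--89.

\bibitem[BCES]{BCES} A. Brookner, D. Corwin, P. Etingof, S. Sam, On Cohen-Macaulayness of $S_n$-invariant subspace arrangements, Int. Math. Res. Not. (2016), 2104--2126.

\bibitem[BH]{BH} W. Bruns, J. Herzog, Cohen-Macaulay rings, revised edition, Cambridge University Press, 1998.

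\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, I. Losev, Representations of rational Cherednik algebras with minimal support and torus knots, Adv. Math. 277 (2015), 124--180.

\bibitem[ER]{ER} P. Etingof, E. Rains, with an appendix by M. Feigin, On Cohen-Macaulayness of algebras generated by generalized power sums, Comm. Math. Phys. 347 (2016), 163--182; arXiv:1507.07485.

\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[KMSV]{KMSV} M. Kasatani, T. Miwa, A. Sergeev, A. Veselov, Coincident root loci and Jack and Macdonald polynomials for special values of the parameters, arXiv:math/0404079.

\bibitem[SV1]{SV1} A. Sergeev, A. Veselov, Deformed quantum Calogero-Moser problems and Lie superalgebras, Comm. Math. Phys. 245 (2004), 249--278.

\bibitem[SV2]{SV2} A. Sergeev, A. Veselov, Deformed Macdonald-Ruijsenaars operators and super Macdonald polynomials, Comm. Math. Phys. 288 (2009), 653--675.

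\bibitem[U]{U} D. Uglov, Yangian Gelfand-Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero-Sutherland model, Comm. Math. Phys. 191 (1998), 663--696.

\end{thebibliography}

\end{document}
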